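\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\PQI}{\kw{PQI}}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\Lg}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ptime}{\textsc{PTime}}
\newcommand{\conp}{\textsc{co-NP}}
\newcommand{\exptime}{\textsc{ExpTime}}
\newcommand{\live}{\kw{live}}
\newcommand{\dead}{\kw{dead}}
\newcommand{\Dom}{\kw{Dom}}
\newcommand{\Set}{\kw{Set}}
\newcommand{\Succ}{\kw{Succ}}
\newcommand{\Pred}{\kw{Pred}}
\newcommand{\Inp}{\kw{Inp}}
\newcommand{\Get}{\kw{Get}}
\newcommand{\Next}{\kw{Next}}
\newcommand{\Choice}{\kw{Choice}}
\newcommand{\Has}{\kw{Has}}
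\newcommand{\Idx}{\kw{Idx}}
\newcommand{\Walk}{\kw{Walk}}
\newcommand{\Conf}{\kw{Conf}}
\newcommand{\Init}{\kw{Init}}
\newcommand{\Run}{\kw{Run}}
\newcommand{\Arg}{\kw{Arg}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.} }

\title{Which Queries Are Hard to Infer from Visible Information?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a user knows the full contents of some relations, together with inclusion dependencies that tie them to other, hidden, relations. Benedikt, Bourhis, ten Cate, Puppis and Vanden Boom exhibited a conjunctive query for which deciding whether the user can infer the query is \exptime-complete in data complexity. We determine exactly which unions of conjunctive queries behave in this way. For each query, the worst case over all sets of inclusion dependencies is in \ptime, \conp-complete, or \exptime-complete, and a graph condition on the query tells which. The last case occurs already for the query $\exists x\,y\; T(x,y)\wedge F(x,y)$ and relations of arity three. The number of atoms is optimal, and so is the arity unless $\conp=\exptime$. We also show that the trichotomy does not extend to individual theories: this one query, with ternary inclusion dependencies, yields every nontrivial problem in \exptime\ up to polynomial-time equivalence.
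\end{abstract}

\section{Introduction}

The owner of a database may publish some of its relations in full and keep the others hidden. A user who knows the integrity constraints can still draw conclusions about the hidden part. The \emph{Positive Query Implication} problem ($\PQI$) asks whether a query holds in every database that satisfies the constraints and has exactly the published contents in its visible relations.

Benedikt, Bourhis, ten Cate, Puppis and Vanden Boom \cite{lics,tocl} proved that, for a broad class of background theories, the data complexity of $\PQI$ is in \exptime. Their main lower bound gives one conjunctive query and one set of inclusion dependencies (IDs) for which it is \exptime-hard. That query is assembled from nine patterns that detect errors in the encoding of a computation, and the schema has arity five. The result does not say whether this complexity can arise for a query that someone would want to protect, or which feature of a query causes it.

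\begin{example}\label{ex:intro}
A hospital hides the relations $\kw{Takes}(p,d)$ and $\kw{Allergic}(p,d)$ between patients and drugs, and publishes $\kw{Patient}(p)$ and $\kw{Drug}(d)$. Consider the queries
\begin{align*}
Q_1&=\exists p\,d\;\; \kw{Takes}(p,d)\wedge\kw{Drug}(d),\\
Q_2&=\exists p\,d\;\; \kw{Takes}(p,d)\wedge\kw{Allergic}(p,d)\wedge\kw{Drug}(d)\wedge\kw{Patient}(p),\\
Q_3&=\exists p\,d\;\; \kw{Takes}(p,d)\wedge\kw{Allergic}(p,d)\wedge\kw{Drug}(d).
\end{align*}
Our results show that, whatever IDs connect these relations to the rest of the schema, inference of $Q_1$ is in \ptime\ and inference of $Q_2$ is in \conp. For suitable ternary IDs, inference of $Q_3$ is \exptime-complete. In $Q_3$ the two hidden atoms form a cycle through the variable $p$, and nothing forces $p$ to take a published value.
\end{example}

\head{Our results}
Theorem~\ref{thm:main} classifies all unions of conjunctive queries, including those with self-joins, constants and visible atoms. After minimization, a query with a cycle like the one in $Q_3$ is \exptime-complete for some set of IDs. Every other query is in \conp\ for all sets of IDs, and we identify those that are always in \ptime. The classification extends to linear tuple-generating dependencies.

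The lower bound needs no relation of arity above three, apart from those forced by the arity of the query itself. In particular it holds for
\[
Q_\cap=\exists x\,y\;\; T(x,y)\wedge F(x,y)\qquad\text{($T$ and $F$ hidden)}
\]
over a ternary schema. It is asked in \cite{tocl} whether arity two suffices. For IDs it does not, unless $\conp=\exptime$; this is essentially a consequence of \cite{lsw}, and we prove a more general bound. For linear dependencies with conjunctions on the right-hand side, we show that it does.

One would next like to classify each pair consisting of a query and a theory. Theorem~\ref{thm:all} shows that such pairs are as varied as the upper bound permits: \emph{every} nontrivial problem in \exptime\ is polynomial-time equivalent to inference of $Q_\cap$ under some set of ternary IDs. As a consequence, tractability of a given theory is undecidable.

\head{Our techniques}
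\begin{itemize}
\item \textbf{Folding by types.} For queries without the critical kind of cycle, hidden values that satisfy the same subqueries can be merged. This leaves a constant number of values outside the visible instance.
\item \textbf{Comparison through intermediaries.} With ternary IDs, two hidden values can be forced to share facts with only boundedly many visible values, so they cannot be compared directly along a whole tape. We compare them at one position and pass the remaining positions to a third value, which is compared with both.
\item \textbf{Making ill-formed inputs easy.} IDs cannot forbid an ill-formed visible instance. We arrange instead that any flaw in the instance can be used to falsify the query without running the computation.
\end{itemize}

\head{Organization}
Sections~\ref{sec:related} and~\ref{sec:def} cover earlier work and definitions. The classification of queries is in Section~\ref{sec:class}, and the result on individual theories is in Section~\ref{sec:all}. Section~\ref{sec:special} treats arity two, and Section~\ref{sec:conc} concludes.

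\section{Related Work}\label{sec:related}

In databases, $\PQI$ goes back to answering queries from exact views, for which Abiteboul and Duschka \cite{ad} established \conp\ data complexity. The closest work to ours is \cite{lics,tocl}. We use its \exptime\ upper bound and its finite controllability theorem. We also borrow the idea of storing a configuration in the facts that link a hidden value to visible ones, which appears for weakly guarded rules in \cite{cgk} as well. Our \ptime\ case adapts the bounded-domain and greatest-fixpoint arguments given in \cite{tocl} for \emph{negative} query implication. Later work has considered schema-level disclosure under source constraints \cite{bbjt}, closed predicates under active-domain semantics \cite{bb}, and rules with closed-world variables \cite{almv}.

In description logics, where the arity is at most two, visible relations are called closed predicates. Franconi, Ib\'a\~nez-Garc\'ia and Seylan \cite{fis} proved \conp-completeness in data complexity for a lightweight logic, and combined complexity is studied in \cite{nos}. Lutz, Seylan and Wolter \cite{lsw} give a \conp\ upper bound for $\mathcal{ALCHI}$ and dichotomies in which the theory is fixed and the query varies. Building on Feder and Vardi \cite{fv}, they also show that individual query--theory pairs have no \ptime/\conp\ dichotomy unless $\ptime=\textsc{NP}$. Theorem~\ref{thm:all} is a counterpart of this result for \exptime. We know of no earlier classification of the queries that reach \exptime.

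Two further ideas are borrowed. Recursion through an intermediate configuration is familiar from Savitch's theorem \cite{sav}. Forcing every match of a minimal query to be an automorphism is standard in the study of homomorphism problems; see \cite{grohe}.

\section{Definitions}\label{sec:def}

We follow the framework of \cite{tocl}. A \emph{schema} is a finite set of relations, each declared \emph{visible} or \emph{hidden}. Its arity is the largest arity of a relation. An \emph{instance} is a set of facts, finite unless stated otherwise. Constants denote themselves, and homomorphisms fix the constants of the query.

A \emph{query} is a Boolean union of conjunctive queries (UCQ), possibly with constants. We view each disjunct as a set of atoms, and call a homomorphism from it into an instance a \emph{match}. The visible or hidden status of its relations is part of the query.

A \emph{linear tuple-generating dependency} (linear TGD) is a sentence $R(\bar x)\to\exists\bar y\,S(\bar z)$, with the variables of the left atom universally quantified. The two atoms are its \emph{body} and \emph{head}, and the variables common to both are \emph{exported}. It is an \emph{ID} if neither atom contains a constant or a repeated variable. A \emph{theory} is a finite set of dependencies. It may use relations that do not occur in the query.

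\begin{definition}
Fix a query $Q$ and a theory $\Sigma$. A \emph{countermodel} for an instance $\V$ of the visible relations is an instance that satisfies $\Sigma$, falsifies $Q$, and has visible part exactly $\V$. The problem $\PQI(Q,\Sigma)$ takes $\V$ as input and asks whether $\V$ has no countermodel.
\end{definition}

A value is \emph{named} if it occurs in $\V$, $Q$ or $\Sigma$, and \emph{unnamed} otherwise. Hardness and equivalence refer to polynomial-time many-one reductions. We use the following special case of the results of \cite[Section~4.1]{tocl}.

\begin{theorem}[\cite{tocl}]\label{thm:known}
For every UCQ $Q$ and every theory $\Sigma$ of linear TGDs, $\PQI(Q,\Sigma)$ is in \exptime. If $\V$ has an infinite countermodel, then it has a finite one.
\end{theorem}

A UCQ is \emph{minimal} if there is no homomorphism between distinct disjuncts and every endomorphism of a disjunct is an automorphism. An equivalent minimal UCQ can always be computed \cite{sy}. The \emph{incidence graph} of a disjunct is the simple bipartite graph that joins each atom to the variables occurring in it. Its cycles are known as Berge cycles.

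Throughout, $\Lg$ is either the class of IDs or the class of linear TGDs.

\begin{definition}
A variable of a disjunct is \emph{anchored} if it occurs in a visible atom. When $\Lg$ is the class of IDs, a variable that occurs twice in one atom is also anchored. All other variables are \emph{loose}.
\begin{itemize}
\item A UCQ is \emph{linked} if, in the incidence graph of some disjunct, two distinct hidden atoms lie in the same connected component.
\item A UCQ has a \emph{loose cycle} if, in the incidence graph of some disjunct, some cycle passes through a loose variable.
\end{itemize}
\end{definition}

Both neighbours of a loose variable on a cycle are hidden atoms, so a query with a loose cycle is linked.

\section{Classification of Queries}\label{sec:class}

\begin{theorem}\label{thm:main}
Let $Q$ be a minimal UCQ whose relations have arity at most $r$.
\begin{enumerate}
\item If $Q$ is not linked, then $\PQI(Q,\Sigma)$ is in \ptime\ for every theory $\Sigma$ in $\Lg$.
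\item If $Q$ is linked, then $\PQI(Q,\Sigma)$ is \conp-hard for some set $\Sigma$ of IDs of arity at most $\max(2,r)$.
\item If $Q$ has no loose cycle, then $\PQI(Q,\Sigma)$ is in \conp\ for every theory $\Sigma$ in $\Lg$.
\item If $Q$ has a loose cycle, then $\PQI(Q,\Sigma)$ is \exptime-complete for some theory $\Sigma$ in $\Lg$ of arity at most $\max(3,r)$.
\end{enumerate}
\end{theorem}

\subsection{Upper bounds}

Both upper bounds come from a small model property.

\begin{lemma}\label{lem:small}
Let $\Sigma$ be a theory in $\Lg$, and let $Q$ be a UCQ with no loose cycle. There is a number $\ell$, depending only on $Q$ and $\Sigma$, such that every $\V$ with a countermodel has one with at most $\ell$ unnamed values.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a countermodel. If $\Lg$ is the class of linear TGDs, put $\U=\mathcal F$. For IDs we first unravel $\mathcal F$.

\emph{Unravelling.} We build a possibly infinite instance $\U$ with a homomorphism $h:\U\to\mathcal F$ that fixes named values and sends unnamed values to unnamed values. Start from $\V$. Whenever a fact $A$ matches the body of an ID, choose a witness for $h(A)$ in $\mathcal F$ and add a head fact for $A$. In this fact, an existential variable receives its witness value if that value is named. Otherwise it receives a fresh value, which $h$ sends to the witness value.

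In the limit $\U$ satisfies $\Sigma$. It falsifies $Q$ because it maps to $\mathcal F$. A visible fact of $\U$ is mapped into $\V$, so it contains only named values and belongs to $\V$. Since IDs repeat no variable, induction shows that no unnamed value occurs twice in one fact of $\U$.

\emph{Folding.} The \emph{type} $\tau(a)$ of a value $a$ of $\U$ is the set of pairs $(p,y)$ such that $p$ is a subset of a disjunct, $y$ is a variable of $p$, and some match of $p$ in $\U$ sends $y$ to $a$. The number of types is bounded in terms of $Q$. Let $k$ be the arity of the schema. A \emph{renaming} of a fact is an injection on its values that fixes named values and sends each unnamed $a$ to one of the new values $(\tau(a),1),\dots,(\tau(a),k)$. Let $\U'$ consist of all facts $\iota(A)$ with $A\in\U$ and $\iota$ a renaming of $A$.

The visible part of $\U'$ is $\V$, and $\U'$ has boundedly many unnamed values. If $\iota(A)$ matches the body of a dependency, then so does $A$, since $\iota$ is injective and respects named values. Let $A'$ be a witness for $A$ in $\U$. The restriction of $\iota$ to the exported values extends to a renaming of $A'$, because each type has $k$ copies. This gives a witness for $\iota(A)$, so $\U'$ satisfies $\Sigma$.

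\emph{The query stays false.} Suppose that $g$ is a match of a disjunct $q$ in $\U'$. It sends anchored variables to named values. Indeed, visible facts contain only named values, and in the case of IDs no fact of $\U'$ repeats an unnamed value. For each atom $\alpha$ of $q$, write $g(\alpha)=\iota(A)$ and put $g_\alpha=\iota^{-1}\circ g$, a match of $\alpha$ in $\U$. If $\alpha$ and $\beta$ share a variable $y$, then $g_\alpha(y)$ and $g_\beta(y)$ have the same type, and they are equal if $y$ is anchored.

Group the atoms of $q$ into \emph{blocks}, the classes of the equivalence relation generated by sharing an anchored variable. As there is no loose cycle, a loose variable occurs in at most one atom of each block. Hence the maps $g_\alpha$ for $\alpha$ in a block $B$ combine into a match $g_B$ of $B$. For the same reason, the bipartite graph joining blocks to their loose variables is a forest. Root each of its trees at a block, and let $q_B$ be the union of $B$ and the blocks below it.

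We show by induction from the leaves that $g_B$ extends to a match of $q_B$ in $\U$. Let $z$ be a child of $B$ and $B'$ a child of $z$. By induction, $(q_{B'},z)\in\tau(g_{B'}(z))=\tau(g_B(z))$. So $q_{B'}$ has a match sending $z$ to $g_B(z)$. Each such $q_{B'}$ shares only the variable $z$ with the rest of $q_B$, so these matches can all be joined to $g_B$. At the roots we obtain a match of $q$ in $\U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (3)]
For (3), guess an instance over the named values and $\ell$ further values, and check that it is a countermodel.

For (1), note that $Q$ is false exactly when one can choose a false connected component in each disjunct. There are constantly many choices, so we may assume that each disjunct has at most one hidden atom. Then there is no loose cycle, and we can work over the domain given by Lemma~\ref{lem:small}. Start with $\V$ and all hidden facts $A$ over this domain such that $\V\cup\{A\}$ falsifies $Q$. Repeatedly delete any hidden fact that matches the body of a dependency and has no witness. Every countermodel over the domain is contained in the instance at each stage.

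If some countermodel exists, then the facts of $\V$ still have witnesses at the end, so the final instance satisfies $\Sigma$. It also falsifies $Q$, because a match uses at most one hidden fact. It therefore suffices to test whether the final instance is a countermodel.
\end{proof}

\subsection{Lower bounds}

We begin with the query $Q_\cap$, which fails exactly when $T$ and $F$ are disjoint.

\begin{theorem}\label{thm:hard}
There is a set $\Sigma$ of IDs of arity at most three, each exporting at most two variables, such that $\PQI(Q_\cap,\Sigma)$ is \exptime-hard.
\end{theorem}

We develop the construction in a form that can be reused in Section~\ref{sec:all}.

\head{Narrow rules}
An atom is \emph{narrow} if it has arity at most two and contains no constant and no repeated variable. A formula $\exists z\,(\psi_1\wedge\dots\wedge\psi_m)$ is narrow if the $\psi_i$ are narrow and it has at most two free variables. A \emph{narrow rule} is an implication from a narrow atom to a conjunction of narrow formulas whose free variables occur in that atom.

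\begin{lemma}\label{lem:narrow}
A finite set of narrow rules can be replaced, without changing which visible instances have countermodels, by either of the following:
\begin{enumerate}
\item[(a)] IDs of arity at most three, each exporting at most two variables;
\item[(b)] linear TGDs of arity at most two with conjunctions of atoms as heads.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each subformula $\psi(\bar x)=\exists z\,\bigwedge_i\psi_i$ a new hidden relation $P_\psi(\bar x)$, and let $P_\psi=\psi$ for atoms. Replace each conjunct $\psi$ on the right of a rule by $P_\psi$, with one rule per conjunct. For (b), add the rules $P_\psi\to\exists z\,\bigwedge_iP_{\psi_i}$. For (a), add instead $P_\psi(\bar x)\to\exists z\,W_\psi(\bar x,z)$ and $W_\psi(\bar x,z)\to P_{\psi_i}$, with $W_\psi$ new and hidden. The new rules imply the old ones. Conversely, a model of the old rules expands to a model of the new ones by interpreting $P_\psi$ as $\psi$ and $W_\psi$ as $\bigwedge_i\psi_i$.
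\end{proof}

\head{Rows}
Let $\Gamma\supseteq\{\#,0,1\}$ be a finite alphabet and let $\Delta_1,\Delta_2\subseteq\Gamma^4$. Put $\Delta_0=\{(\gamma_1,\gamma_2,\gamma_3,\gamma_2):\gamma_1,\gamma_2,\gamma_3\in\Gamma\}$. A \emph{row} is a cyclic word $u\in\Gamma^{\Z_n}$. Write $u\to_k u'$ if $(u_{i-1},u_i,u_{i+1},u'_i)\in\Delta_k$ for all $i$. Thus $\to_0$ is equality. A set of rows is \emph{closed} if each member has both a $\to_1$-successor and a $\to_2$-successor in the set. A row is \emph{viable} if it belongs to a closed set.

\begin{lemma}\label{lem:rows}
For every language $K\subseteq\{0,1\}^*$ decidable in time $2^{O(n)}$, there are $\Gamma,\Delta_1,\Delta_2$ such that $(0,0,0,0)\in\Delta_1\cap\Delta_2$ and, for $|w|\ge2$, the row $\#w$ is viable iff $w\in K$.
\end{lemma}

\begin{proof}
By \cite{cks}, $K$ is accepted by an alternating linear-space machine. We may assume that it works in place on a circular tape holding an end marker followed by $w$, and that all its computations halt. We may also assume that each universal step has two alternatives, and that each existential step changes only the state.

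Let $\Gamma$ consist of the tape symbols and the pairs of a state and a tape symbol. Here $\#$ denotes the end marker scanned in the initial state. Let $\Delta_k$ describe the new content of a cell in terms of the old contents of that cell and its neighbours. It follows the $k$th alternative at a universal step, allows any choice at an existential step, and leaves cells away from the head unchanged. It leaves accepting halting configurations unchanged, and has no entry for a cell carrying a rejecting state.

The configurations from which the machine accepts form a closed set. By induction on the height of the computation tree, no other reachable configuration is viable.
\end{proof}

\head{The visible instance}
Fix $\Gamma,\Delta_1,\Delta_2$ as in Lemma~\ref{lem:rows}, a cyclic permutation $\rho$ of $\Gamma$, and the finite set $D=\Gamma\uplus\Gamma^4\uplus\{\live,\dead\}$. For a cyclic word $a\in\{\#,0,1\}^{\Z_n}$, the \emph{token structure} $\mathcal A_a$ has domain $\Z_n\times D$. We call $(i,d)$ a \emph{token} at \emph{position} $i$, and say that this position \emph{carries} $a_i$. The structure has the identity function $\kw{Id}$ and the functions
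\begin{align*}
\Set_{d'}(i,d)&=(i,d')\quad(d'\in D), & \Inp(i,d)&=(i,a_i),\\
\Succ(i,d)&=(i+1,d), & \Pred(i,d)&=(i-1,d),\\
\kw{Rot}(i,\gamma)&=(i,\rho(\gamma))\quad(\gamma\in\Gamma), &
\Get_j(i,(\gamma_1,\dots,\gamma_4))&=(i,\gamma_j)\quad(1\le j\le4),
\end{align*}
where $\kw{Rot}$ and $\Get_j$ fix all other tokens. It also has the functions
\[
\Next(i,d)=\begin{cases}(i+1,\live)&\text{if }d=\live,\ a_{i+1}\ne\#,\\(i+1,\dead)&\text{otherwise,}\end{cases}
\qquad
\kw{Load}(i,d)=\begin{cases}(i,a_i)&\text{if }d=\live,\\(i,0)&\text{otherwise.}\end{cases}
\]
Finally, for $k=0,1,2$, it has the relation $\Choice_k$, the union of the graphs of the functions $\Set_t$ with $t\in\Delta_k$.

Our schema has a visible binary relation for each of these functions and relations, and a visible unary relation $\Dom$. A visible instance is \emph{regular} if:
\begin{itemize}
\item its facts in these binary relations with first argument in $\Dom$ form a disjoint union of token structures, with total domain $\Dom$; and
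\item at most one position in this union carries $\#$.
\end{itemize}
Facts with first argument outside $\Dom$ are unrestricted.

\head{The background theory}
For a function symbol $f$, we abbreviate $\exists c'\,(f(c,c')\wedge\psi(c'))$ by $\psi(f\,c)$. The following rules are narrow. All relations in them that have not yet been introduced are hidden.
\begin{align}
\Has(x,c)&\to T(x,c)\wedge\textstyle\bigwedge_{j=1}^{|\Gamma|-1}F(x,\kw{Rot}^j c)\tag{R1}\\
\Idx(x,c)&\to\Dom(c)\wedge T(x,\Set_\live\, c)\wedge\Walk(x,\Next\,\Set_\live\, c)\tag{R2}\\
\Walk(x,c)&\to F(x,c)\wedge\Walk(x,\Next\,c)\tag{R3}\\
E_k(x,y)&\to\exists c\,\big[\,\exists p\,(\Idx(y,p)\wedge\Choice_k(p,c))\wedge\Has(y,\Get_4c)\wedge{}\notag\\
&\qquad\quad\Has(x,\Pred\,\Get_1c)\wedge\Has(x,\Get_2c)\wedge\Has(x,\Succ\,\Get_3c)\,\big]\tag{R4}\\
E_k(x,y)&\to\exists z\,\big[\,E_k(x,z)\wedge E_0(y,z)\wedge\exists p\,(\Idx(y,p)\wedge\Idx(z,\Succ\,p))\,\big]\tag{R5}\\
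\Conf(x)&\to\exists y\,(E_1(x,y)\wedge\Conf(y))\wedge\exists y\,(E_2(x,y)\wedge\Conf(y))\tag{R6}\\
\Run(c)&\to\exists x\,(\Conf(x)\wedge\Idx(x,c)\wedge\Init(x,c))\tag{R7}\\
\Init(x,c)&\to\Has(x,\kw{Load}\,c)\wedge\Init(x,\Succ\,c)\tag{R8}
\end{align}
Here $k$ ranges over $0,1,2$. The intention is that a value $x$ stores a row in $\Has$ and a single position in $\Idx$, and that $E_k$ expresses $\to_k$. Rule (R4) checks $\to_k$ only at the position stored by $y$. Rule (R5) passes the other positions to an intermediary $z$.

Given $\V$, call a value $v$ \emph{good} if (R1)--(R8) have a model with visible part $\V$ in which $\Run(v)$ holds and $T\cap F=\emptyset$. We call such a model a \emph{witness} for $v$.

\begin{lemma}\label{lem:good}
Let $\V$ be regular. If no position carries $\#$, then no value is good. Otherwise, let $\mathcal A_{\#w}$ be the token structure containing that position. The good values are exactly the tokens $(i,d)$ of $\mathcal A_{\#w}$ such that $d\ne\live$ or $\#w$ is viable.

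Each good value has a witness in which all second arguments of $T$ and $F$ are tokens. For $d\neq\live$, such a witness can be computed in polynomial time.
\end{lemma}

\begin{proof}
Consider a model of the rules in which $T\cap F=\emptyset$.

\emph{Indices.} Suppose $\Idx(x,c)$. By (R2), $c$ is a token, say at position $i$, and $T(x,(i,\live))$ holds. By (R2) and (R3), $F(x,\Next^s(i,\live))$ holds for all $s\ge1$. If no position in the structure containing $c$ carries $\#$, these tokens include $(i,\live)$, which is impossible. So $c$ lies in $\mathcal A_{\#w}$. With (R7), this proves the first assertion.

Number the positions of $\mathcal A_{\#w}$ as $0,\dots,n-1$, starting at $\#$. Then $F(x,(j,\live))$ holds for all $j>i$. Hence $x$ cannot be related by $\Idx$ to tokens at two different positions. We call $i$ the \emph{index} of $x$.

\emph{Letters.} By (R1), for each value $x$ and position $j$ there is at most one $\gamma\in\Gamma$ with $\Has(x,(j,\gamma))$. If there is one, denote it by $x[j]$.

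\emph{Transitions.} If $E_k(x,y)$ holds, then $y$ has an index by (R4). We prove the following by induction on $s\ge0$, simultaneously for all $k,x,y$:
\begin{quote}
If $E_k(x,y)$ holds, $y$ has index $i$, and $j=i+s \bmod n$, then $(x[j-1],x[j],x[j+1],y[j])$ is defined and belongs to $\Delta_k$.
\end{quote}
For $s=0$ this is (R4). For $s+1$, take $z$ as in (R5). It has index $i+1$, so the induction hypothesis applies to $E_k(x,z)$ and to $E_0(y,z)$ at the position $j=(i+1)+s$. It gives $(x[j-1],x[j],x[j+1],z[j])\in\Delta_k$ and $y[j]=z[j]$, as required.

Thus, whenever $E_k(x,y)$ holds, $x$ and $y$ store complete rows that are related by $\to_k$. By (R6), the rows of the values in $\Conf$ form a closed set. If $\Run((i,\live))$ holds, then by (R7) and (R8) this set contains $\#w$. So every good value is of the stated form.

\emph{Witnesses.} Conversely, let $v=(i_0,d)$ be a token of $\mathcal A_{\#w}$ of the stated form. If $d=\live$, let $u^0=\#w$ and let $X$ be a closed set of rows of length $n$ containing $u^0$. Otherwise let $u^0=0^n$ and $X=\{u^0\}$. Take a new value $x=[u,i]$ for each $u\in X$ and $i\in\Z_n$, with these facts:
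\begin{itemize}
\item $\Conf(x)$; $\Has(x,(j,u_j))$ for all $j$; and $\Idx(x,(i,d'))$ for all $d'\in D$;
\item $\Walk(x,(j,\live))$ for all $j>i$, and $\Walk(x,(j,\dead))$ for all $j$;
\item $T(x,(i,\live))$, and $T(x,c)$ whenever $\Has(x,c)$;
\item $F(x,(j,\gamma))$ for all $j$ and all $\gamma\in\Gamma\setminus\{u_j\}$, and $F(x,c)$ whenever $\Walk(x,c)$;
\item $E_k(x,[u',i'])$ for all $i'$ and all $u'\in X$ with $u\to_ku'$.
\end{itemize}
Add $\Run(v)$, and $\Init([u^0,i_0],(j,d))$ for all $j$. The relations $T$ and $F$ are disjoint. For $E_k([u,i],[u',i'])$, rule (R4) is satisfied by $c=(i',(u_{i'-1},u_{i'},u_{i'+1},u'_{i'}))$, and (R5) by $z=[u',i'+1]$. Rule (R6) holds because $X$ is closed, and the other rules hold by inspection. For $d\ne\live$ only $n$ new values are used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By padding, some \exptime-complete language $K$ is decidable in time $2^{O(n)}$. Take the rules (R1)--(R8) for $K$, add $\kw{Start}(c)\to\Run(c)$ with $\kw{Start}$ visible, and apply Lemma~\ref{lem:narrow}(a). Map a word $w$ with $|w|\ge2$ to the instance $\mathcal A_{\#w}$, with all tokens in $\Dom$ and the single fact $\kw{Start}((0,\live))$. By Lemmas~\ref{lem:rows} and~\ref{lem:good}, this instance has a countermodel iff $w\in K$. The theorem follows because \exptime\ is closed under complement.
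\end{proof}

\head{From $Q_\cap$ to arbitrary queries}
We now simulate the disjointness of $T$ and $F$ using the given query.

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Membership is Theorem~\ref{thm:known}. Let $q$ be a disjunct with a cycle through a loose variable $x$, and let $\alpha,\beta$ be the neighbours of $x$ on the cycle. These are distinct hidden atoms, joined by a path that avoids $x$.

Let $\Sigma_0$ be the theory of Theorem~\ref{thm:hard}, and let $\V_0$ be an instance produced by that reduction, with set of tokens $C$. We rename their relations and values apart from those of $Q$. For a value $e$ and a token $c$, let $g_{e,c}$ send $x$ to $e$, send every other variable $v$ of $q$ to a new value $\langle v,c\rangle$, and fix constants.

Extend $\V_0$ to $\V$ as follows. For each visible atom $\gamma$ of $q$ and each $c\in C$, add the fact $g_{e,c}(\gamma)$, which does not depend on $e$. For each hidden atom $\gamma$, add a visible relation $\kw{Tab}_\gamma$. It lists, for each $c\in C$, the entries of $g_{e,c}(\gamma)$ at the places not occupied by $x$. If $\gamma$ contains a variable $v\ne x$, fix one occurrence of one such $v$, put it first in $\kw{Tab}_\gamma$, and add the visible relation $\kw{Link}_\gamma=\{(c,\langle v,c\rangle):c\in C\}$.

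Let $G_\alpha=T$, and let $G_\gamma=F$ for every other hidden atom $\gamma$. Extend $\Sigma_0$ to $\Sigma$ by adding, for each hidden atom $\gamma$ with relation $R$, the rules
\[
\begin{array}{lll}
G_\gamma(e,c)\to\exists u\,A_\gamma(e,c,u), & A_\gamma(e,c,u)\to\kw{Link}_\gamma(c,u), & A_\gamma(e,c,u)\to\exists\bar y\,B_\gamma(e,u,\bar y),\\[1mm]
B_\gamma(e,u,\bar y)\to\kw{Tab}_\gamma(u,\bar y), & B_\gamma(e,u,\bar y)\to R(e,u,\bar y).
\end{array}
\]
Here $A_\gamma$ and $B_\gamma$ are new hidden relations. The arguments of $R$ are arranged as in $\gamma$, with $e$ in the places of $x$ and distinct variables in all other places. We omit $e$ from $B_\gamma$ and $R$ if $x$ does not occur in $\gamma$. We omit $u$ and the $\kw{Link}_\gamma$ rule if $\gamma$ has no variable other than $x$. Since $x$ is loose, the rules belong to $\Lg$, and their arity is at most $\max(3,r)$. For $c\in C$, they say precisely that $G_\gamma(e,c)$ forces the fact $g_{e,c}(\gamma)$.

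Suppose that $T(e,c)$ and $F(e,c)$ hold in a model of $\Sigma$ with visible part $\V$. Then $c\in C$, because of $\kw{Link}_\alpha$, and $g_{e,c}$ is a match of $q$. Hence a countermodel for $Q,\Sigma,\V$ restricts to a countermodel for $Q_\cap,\Sigma_0,\V_0$.

Conversely, take a countermodel for $Q_\cap,\Sigma_0,\V_0$ in which all second arguments of $T$ and $F$ are in $C$. We may assume that it avoids the constants of $Q$ and the values $\langle v,c\rangle$. Add the new visible facts and exactly the hidden facts forced by the new rules. Every fact over a relation of $Q$ now has the form $g_{e,c}(\gamma)$. Let $\pi$ send each first argument of $T$ or $F$ to $x$, send $\langle v,c\rangle$ to $v$, and fix constants. Then $\pi(g_{e,c}(\gamma))=\gamma$.

Suppose that some disjunct $q'$ has a match $m$. Then $\pi\circ m$ is a homomorphism from $q'$ to $q$. By minimality, $q'=q$ and $\pi\circ m$ is an automorphism. Composing $m$ with its inverse, we may assume that $\pi\circ m$ is the identity. So $m(v)=\langle v,c_v\rangle$ for each variable $v\ne x$, and each $m(\gamma)$ has the form $g_{e,c}(\gamma)$. In particular, $c_v=c_{v'}$ whenever $v$ and $v'$ occur in a common atom.

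Following the path from $\alpha$ to $\beta$, we get $m(\alpha)=g_{e,c}(\alpha)$ and $m(\beta)=g_{e,c}(\beta)$ for a single token $c$ and for $e=m(x)$. Both atoms contain $x$ and another variable, so these facts determine $e$ and $c$. They can only have been forced by $T(e,c)$ and $F(e,c)$, which contradicts disjointness. So $\V$ has a countermodel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Encode a propositional formula in conjunctive normal form by visible relations $\kw{Clause}$, $\kw{Occ}$ (between a clause and its literals) and $\kw{Neg}$ (between opposite literals). With $T$ and $F$ now unary and hidden, consider the rules
\[
\kw{Clause}(b)\to\exists c\,(\kw{Occ}(b,c)\wedge T(c)),\qquad
T(c)\to\exists c'\,(\kw{Neg}(c,c')\wedge F(c')).
\]
The translation of Lemma~\ref{lem:narrow}(a) turns them into IDs of arity two. They have a model with $T\cap F=\emptyset$ iff the formula is satisfiable.

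Let $\alpha,\beta$ be distinct hidden atoms in one component of a disjunct. Repeat the preceding proof with $C$ the set of literals and with no distinguished variable $x$, deleting the argument $e$ everywhere. All added rules are IDs of arity at most $\max(2,r)$. The resulting instance has a countermodel iff the formula is satisfiable.
\end{proof}

\subsection{Summary}

The table gives the worst-case data complexity for a minimal query of arity at most $r$. The first column uses Theorem~\ref{thm:unary} below.

\begin{center}
\begin{tabular}{l|ll}
Query & IDs of arity $2$ (for $r\le2$) & $\Lg$, arity $\max(3,r)$ or more\\\hline
not linked & in \ptime & in \ptime\\
linked, no loose cycle & \conp-complete & \conp-complete\\
loose cycle & \conp-complete & \exptime-complete
\end{tabular}
\end{center}

A query with a single atom is not linked, so the two atoms of $Q_\cap$ are necessary.

\section{Individual Theories}\label{sec:all}

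We now strengthen Theorem~\ref{thm:hard} from hardness to an exact description of the problems that arise. A language is \emph{nontrivial} if neither it nor its complement is empty.

\begin{theorem}\label{thm:all}
For every nontrivial language $L$ in \exptime\ there is a set $\Sigma$ of IDs of arity at most three such that $\PQI(Q_\cap,\Sigma)$ and $L$ are equivalent under polynomial-time many-one reductions.
\end{theorem}

Choose $b$ so that $L$ is decidable in time $2^{O(n^b)}$, and put $K=\{u\,0\,1^{|u|^b+1}:u\notin L\}$. Then $K$ is nontrivial, decidable in time $2^{O(n)}$, and equivalent to the complement of $L$. Fix the rules (R1)--(R8) for $K$. We extend them so that the existence of a countermodel is equivalent to $K$.

The difficulty lies in the reduction to $K$, which has to handle all visible instances. On an irregular one, the rules might pose a problem harder than $K$. We will offer the countermodel a choice between running the computation on the input and pointing out an irregularity.

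\head{Describing irregularity}
The positive requirements on a regular instance are expressed by the rules
\begin{equation}\tag{U1}
\Dom(c)\to\exists c'\,(f(c,c')\wedge\Dom(c')),\qquad
\Dom(c)\to\exists c'\,(\Set_t(c,c')\wedge\Choice_k(c,c')),
\end{equation}
for all function symbols $f$, all $k$, and all $t\in\Delta_k$. Next, let $\chi(c)$ be the conjunction of the following quantifier-free conditions, where $d,d'$ range over $D$:
\begin{enumerate}
\item[(a)] $\Set_d\Set_{d'}c=\Set_dc$; \ $\Set_dc\ne\Set_{d'}c$ for $d\ne d'$; \ and $\bigvee_dc=\Set_dc$;
\item[(b)] $\Succ\,\Pred\,c=c=\Pred\,\Succ\,c$ \ and \ $\Succ\,\Set_dc=\Set_d\Succ\,c$;
\item[(c)] $\Inp\,\Set_dc=\Inp\,c$ \ and \ $\bigvee_{a\in\{\#,0,1\}}\Inp\,c=\Set_ac$;
\item[(d)] the definitions by cases of $\kw{Rot}$, $\Get_j$, $\Next$ and $\kw{Load}$.
\end{enumerate}
In (d), the second component of $c$ is tested by $c=\Set_dc$, and the letter at its position by $\Inp\,c=\Set_ac$. For example, one clause says that $c=\Set_\live c$ and $\Inp\,\Succ\,c\ne\Set_\#\Succ\,c$ imply $\Next\,c=\Succ\,c$.

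A term $\theta(c)$ can be written as a narrow formula $\theta(c,c')$ by composing binary relations, with $\kw{Id}(c,c')$ for the term $c$ itself. We write the literals $\theta=\theta'$ and $\theta\ne\theta'$ as
\[
\exists c'\,(\theta(c,c')\wedge\theta'(c,c'))\qquad\text{and}\qquad
\exists c'\,\big(\theta(c,c')\wedge\exists c''\,(\theta'(c,c'')\wedge c'\ne c'')\big).
\]
The \emph{defects} are the following finitely many formulas in the variable $c$:
\begin{enumerate}
\item[(D1)] $\exists c'\,(f(c,c')\wedge\exists c''\,(f(c,c'')\wedge c'\ne c''))$, for each function symbol $f$;
\item[(D2)] $\exists c'\,(\kw{Id}(c,c')\wedge c\ne c')$;
\item[(D3)] $\exists c'\,\big(\Choice_k(c,c')\wedge\bigwedge_{t\in\Delta_k}\exists c''\,(\Set_t(c,c'')\wedge c'\ne c'')\big)$, for each $k$;
\item[(D4)] each disjunct of a disjunctive normal form of $\neg\chi(c)$, with literals written as above;
\item[(D5)] $\mu(c)\wedge\exists c'\,(\Dom(c')\wedge\mu(c')\wedge c\ne c')$, where $\mu(c)$ expresses $c=\Inp\,c=\Set_\#c$ in the same way.
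\end{enumerate}

\begin{lemma}\label{lem:defect}
A visible instance that satisfies (U1) is regular iff no value in $\Dom$ satisfies a defect.
\end{lemma}

\begin{proof}
A regular instance has no defect in $\Dom$, since the defects only follow relations forward from values in $\Dom$.

Conversely, suppose that there is no defect in $\Dom$. By (U1) and (D1), each function symbol denotes a function on $\Dom$, and by (D2), $\kw{Id}$ is the identity. By (U1) and (D3), each $\Choice_k$ is the intended union. By (D4), $\chi$ holds throughout $\Dom$.

Condition (a) says that the sets $\{\Set_dc:d\in D\}$ partition $\Dom$ into copies of $D$. So we may identify $\Dom$ with $P\times D$, where $\Set_d$ sets the second component to $d$. By (b), $\Succ$ and $\Pred$ act as mutually inverse permutations of the finite set $P$, which therefore splits into cycles. By (c), each element of $P$ carries a letter. By (d), each cycle is a token structure. By (D5), at most one position carries $\#$.
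\end{proof}

\head{The extended theory}
List the defects as $\delta_1,\dots,\delta_m$. Obtain $\delta_j^*$ from $\delta_j$ by replacing each inequality $c'\ne c''$ with $\exists x\,(T(x,c')\wedge F(x,c''))$. This is a conjunction of narrow formulas, and it implies $\delta_j$ when $T\cap F=\emptyset$.

Give each hidden relation $H$ of (R1)--(R8) a \emph{visible} twin $H^\circ$. The twins let the input certify that a value is good. Let (U2) consist of the rules (R1)--(R8) with every hidden relation replaced by its twin, together with
\[
T^\circ(x,c)\to T(x,c),\qquad F^\circ(x,c)\to F(x,c).
\]
Add visible binary relations $\Arg_0,\dots,\Arg_m$, and abbreviate $\exists v\,(\Arg_l(s,v)\wedge\psi(v))$ by $\langle l:\psi\rangle(s)$. The last rules are
\begin{align}
\Dom(c)&\to\exists s\,\Big[\Arg_j(s,c)\wedge\langle0:\Run^\circ\rangle(s)\wedge\bigwedge_{1\le l\le m,\ l\ne j}\langle l:\delta_l^*\rangle(s)\Big]\quad(1\le j\le m),\tag{U3}\\
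\Dom(c)&\to\exists s\,\Big[\langle0:\Run\rangle(s)\wedge\bigwedge_{1\le l\le m}\langle l:\delta^*_l\rangle(s)\Big].\tag{U4}
\end{align}
One can view $s$ as a list of $m+1$ tasks. Rule (U4) asks for a list in which every task is accomplished. Rule (U3) supplies lists in which the only task left is to find the defect $\delta_j$ at $c$. All the rules are narrow. Let $\Sigma$ be the translation of (R1)--(R8) and (U1)--(U4) given by Lemma~\ref{lem:narrow}(a).

\begin{lemma}\label{lem:char}
An instance $\V$ has a countermodel for $Q_\cap$ and $\Sigma$ iff both of the following hold.
\begin{enumerate}
\item[(A)] $\V$ satisfies (U1), the twin copies of (R1)--(R8), and (U3) with each $\delta_l^*$ replaced by $\delta_l$. Moreover, $T^\circ\cap F^\circ=\emptyset$.
\item[(B)] Either $\Dom$ is empty, or there are $s$ and a good value $v$ such that $\Arg_0(s,v)$ holds and $\langle l:\delta_l\rangle(s)$ holds for all $1\le l\le m$.
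\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are necessary because $T\cap F=\emptyset$ in a countermodel.

Conversely, assume (A) and (B). If $\Dom$ is empty, start with no hidden facts. Otherwise, start with a witness for $v$. In the witness, replace each value by a fresh copy wherever it occurs in an argument place that (R1)--(R8) fill with $x$, $y$ or $z$. These variables never share an argument place with the other variables, and never occur in visible atoms. So the result is again a witness, and no first argument of $T$ or $F$ now occurs in $\V$.

Add the tuples of $T^\circ$ to $T$ and those of $F^\circ$ to $F$. For each ordered pair $(c,c')$ of distinct values of $\V$, add $T(e,c)$ and $F(e,c')$ for a fresh value $e$. The three groups of $T$- and $F$-facts have disjoint sets of first arguments, so $T\cap F$ is still empty. No rule has $T$ or $F$ in its body, so (R1)--(R8) remain true. Each $\delta_l$ now implies $\delta_l^*$. Hence (U1)--(U4) hold as well.
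\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\emph{Reduction to $K$.} Given $\V$, test (A), which is a fixed first-order condition. If it fails, there is no countermodel. If it holds and $\Dom$ is empty, there is one. Assume from now on that (A) holds and $\Dom$ is nonempty.

Every value in $\Run^\circ$ is good, since interpreting each hidden relation by its twin gives a witness. Suppose that some $c\in\Dom$ satisfies a defect $\delta_j$. Then the value $s$ supplied by (U3) for $j$ and $c$ establishes (B), so there is a countermodel.

Otherwise $\V$ is regular, by Lemma~\ref{lem:defect}, and Lemma~\ref{lem:good} describes the good values. If no position carries $\#$, then (B) fails. If one does, read off the word $\#w$. The truth of (B) is then a monotone function of one bit, the viability of $\#w$, and we can evaluate this function on both arguments in polynomial time. If it is constant, we know the answer. If not, a countermodel exists iff $\#w$ is viable. For $|w|\ge2$ this means $w\in K$, and the three shorter words are handled by a fixed table. Whenever the answer is already known, we output a fixed member or non-member of $K$.

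\emph{Reduction from $K$.} Words of length less than two are not in $K$, so let $|w|\ge2$. Build $\V$ from the following parts.
\begin{itemize}
\item The structure $\mathcal A_{\#w}$, with $\Dom$ its set of tokens.
\item In the twin relations, the witness for $(0,\dead)$ computed in Lemma~\ref{lem:good}.
\item Two values $b_1,b_2\notin\Dom$, with every function symbol and every $\Choice_k$ holding of all four pairs over $\{b_1,b_2\}$. Then $b_1$ satisfies every defect; for (D5), take $c'=(0,\#)$.
\item A value $s_0$ with $\Arg_0(s_0,(0,\live))$ and with $\Arg_l(s_0,b_1)$ for all $l\ge1$.
\item For each $j\ge1$ and each token $c$, a value $s_{j,c}$ with $\Arg_0(s_{j,c},(0,\dead))$, with $\Arg_j(s_{j,c},c)$, and with $\Arg_l(s_{j,c},b_1)$ for all other $l\ge1$.
\end{itemize}
This instance is regular and satisfies (A). No token satisfies a defect, so only $s_0$ can establish (B). It does so iff $(0,\live)$ is good, that is, iff $w\in K$.

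The existence of a countermodel is thus equivalent to $K$, and $\PQI(Q_\cap,\Sigma)$ is equivalent to $L$.
\end{proof}

\begin{corollary}\label{cor:all}
Let $\Sigma$ range over sets of IDs of arity at most three.
\begin{enumerate}
\item The problems $\PQI(Q_\cap,\Sigma)$ include complete problems for \textsc{PSpace} and for every level of the polynomial hierarchy.
\item They include infinitely many pairwise inequivalent problems that are neither in \ptime\ nor \exptime-hard.
\item It is undecidable, given $\Sigma$, whether $\PQI(Q_\cap,\Sigma)$ is in \ptime.
\end{enumerate}
None of these statements needs a complexity-theoretic assumption.
\end{corollary}

\begin{proof}
Item (1) is immediate. Ladner's theorem \cite{ladner} states that for every decidable $B\notin\ptime$ there is $A\notin\ptime$ such that $A$ reduces to $B$ and $B$ does not reduce to $A$. Since $\ptime\ne\exptime$, we can iterate this starting from an \exptime-complete language, which gives (2).

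For (3), fix an \exptime-complete language $L_0$. Given a Turing machine $M$, let $L_M$ consist of the empty word and all $u\in L_0$ such that $M$ halts on the empty input within $|u|$ steps. This language is nontrivial. It is finite if $M$ does not halt, and differs from $L_0$ on finitely many words otherwise. An alternating linear-space machine for the padded language $K$ can be computed from $M$, and hence so can the theory of Theorem~\ref{thm:all} for $L_M$. The resulting problem is in \ptime\ iff $M$ does not halt.
\end{proof}

\section{Special Cases: Arity Two}\label{sec:special}

\head{Conjunctive heads}
In \cite{tocl}, a TGD may have a conjunction as its head. Such heads are reduced to single atoms by adding relations of larger arity, so the convention matters once the arity is bounded. Using part (b) of Lemma~\ref{lem:narrow} in place of part (a) gives the following.

\begin{corollary}
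Theorems~\ref{thm:hard} and~\ref{thm:all} hold over schemas of arity two for constant-free linear TGDs with conjunctive heads.
\end{corollary}

\head{Inclusion dependencies}
An ID of arity two that creates a value can export at most one variable. This property alone gives a \conp\ bound, in any arity. The argument is of the kind used for description logics, and the case of arity two is essentially contained in \cite{lsw}.

\begin{theorem}\label{thm:unary}
Let $\Sigma$ be a set of IDs in which every dependency with an existential variable exports at most one variable. Then $\PQI(Q,\Sigma)$ is in \conp\ for every UCQ $Q$.
\end{theorem}

\begin{proof}
Call an ID \emph{full} if it has no existential variable, and let $\V^+$ be the closure of $\V$ under the full IDs. A fact that matches the body of a non-full ID $\sigma$ raises a \emph{request} $(\sigma,a)$, where $a$ is the exported value, if any. The request is \emph{local} if $a$ is present and unnamed, and \emph{global} otherwise.

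Unravel a countermodel as in Lemma~\ref{lem:small}, but serve each request only once. A request is served by a \emph{bag}, consisting of a head fact and its consequences under the full IDs. We obtain a possibly infinite countermodel $\U$, made up of $\V^+$ and the bags. Make the bag serving a local request $(\sigma,a)$ a child of the bag that introduced $a$. In the resulting forest, each bag has boundedly many facts and children. An unnamed value occurs only in the bag that introduced it and in children of that bag.

Let $d\ge1$ bound the number of atoms in a disjunct of $Q$. A \emph{patch} is a tree of bags of this form and of depth at most $d$, with each bag labelled by the request it serves, taken up to renaming of unnamed values. Patches have bounded size, so there are polynomially many. We guess a set $\mathcal P$ of patches and check the following.
\begin{enumerate}
\item Every visible fact in $\V^+$ or in a patch of $\mathcal P$ belongs to $\V$.
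\item Every global request raised in $\V^+$ or in a patch of $\mathcal P$ is served by the top bag of some member of $\mathcal P$. Every request raised in a patch of $\mathcal P$ at an unnamed value introduced by its top bag is served by a child of that bag.
\item In each member of $\mathcal P$, the subtree at each child of the top bag is the truncation to depth $d-1$ of a member of $\mathcal P$.
\item $Q$ is false in the union of $\V^+$ and the members of $\mathcal P$, with their unnamed values renamed apart.
\end{enumerate}
The depth-$d$ subtrees of $\U$ pass these checks. For (4), note that their union maps homomorphically into $\U$.

Conversely, suppose that $\mathcal P$ passes the checks. Build a forest by starting from the members that serve global requests. Give each bag the children prescribed by its patch, with fresh unnamed values, and assign patches to those children using (3). By induction on $j\le d$, the depth-$j$ subtree at each bag is the corresponding truncation of its patch. By (1) and (2), the forest together with $\V^+$ satisfies $\Sigma$ and has visible part $\V$.

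Suppose that a disjunct has a match in this instance. Group its atoms by connectivity through variables that are mapped to unnamed values. Two bags sharing an unnamed value are equal, are siblings, or are parent and child. So each group is matched inside $\V^+$ or inside the depth-$d$ subtree at a single bag, and hence inside $\V^+$ or a member of $\mathcal P$. Different groups share only variables that are mapped to named values. Their matches therefore combine to contradict (4). We have built a possibly infinite countermodel, and Theorem~\ref{thm:known} gives a finite one.
\end{proof}

Thus, unless $\conp=\exptime$, neither the arity nor the number of exported variables in Theorem~\ref{thm:hard} can be lowered.

\section{Conclusions}\label{sec:conc}

Under inclusion dependencies or linear TGDs, the worst-case cost of inferring a query from visible information is determined by the incidence graph of its minimal form. It reaches \exptime\ when a cycle passes through a loose variable, and stays within \conp\ otherwise. At the level of individual theories, the two-atom query $Q_\cap$ already realizes every nontrivial problem in \exptime. We have proved this last statement only for $Q_\cap$; for the other queries with a loose cycle we have shown \exptime-completeness. Whether each of them realizes all of \exptime\ remains open.

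\begin{thebibliography}{99}
\bibitem{ad} S.~Abiteboul and O.~Duschka. Complexity of answering queries using materialized views. In \emph{PODS}, 1998.
\bibitem{almv} G.~Amendola, N.~Leone, M.~Manna, and P.~Veltri. Enhancing existential rules by closed-world variables. In \emph{IJCAI}, 2018.
\bibitem{bbjt} M.~Benedikt, P.~Bourhis, L.~Jachiet, and M.~Thomazo. Reasoning about disclosure in data integration in the presence of source constraints. In \emph{IJCAI}, 2019.
\bibitem{lics} M.~Benedikt, P.~Bourhis, B.~ten Cate, and G.~Puppis. Querying visible and invisible information. In \emph{LICS}, 2016.
\bibitem{tocl} M.~Benedikt, P.~Bourhis, B.~ten Cate, G.~Puppis, and M.~Vanden Boom. Inference from visible information and background knowledge. \emph{ACM Trans. Comput. Log.} 22(2), article 13, 2021. References to specific passages and constructions are to arXiv:1509.01683.
\bibitem{bb} M.~Bienvenu and P.~Bourhis. Mixed-world reasoning with existential rules under active-domain semantics. In \emph{IJCAI}, 2019.
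\bibitem{cgk} A.~Cal\`i, G.~Gottlob, and M.~Kifer. Taming the infinite chase: query answering under expressive relational constraints. \emph{J. Artif. Intell. Res.} 48, 2013.
\bibitem{cks} A.~Chandra, D.~Kozen, and L.~Stockmeyer. Alternation. \emph{J. ACM} 28(1), 1981.
\bibitem{fv} T.~Feder and M.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.} 28(1), 1998.
\bibitem{fis} E.~Franconi, Y.~Ib\'a\~nez-Garc\'ia, and \.I.~Seylan. Query answering with DBoxes is hard. \emph{Electron. Notes Theor. Comput. Sci.} 278, 2011.
\bibitem{grohe} M.~Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. \emph{J. ACM} 54(1), 2007.
\bibitem{ladner} R.~Ladner. On the structure of polynomial time reducibility. \emph{J. ACM} 22(1), 1975.
\bibitem{lsw} C.~Lutz, \.I.~Seylan, and F.~Wolter. The data complexity of ontology-mediated queries with closed predicates. \emph{Log. Methods Comput. Sci.} 15(3), 2019. arXiv:1809.00134.
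\bibitem{nos} N.~Ngo, M.~Ortiz, and M.~\v{S}imkus. Closed predicates in description logics: results on combined complexity. In \emph{KR}, 2016.
\bibitem{sy} Y.~Sagiv and M.~Yannakakis. Equivalences among relational expressions with the union and difference operators. \emph{J. ACM} 27(4), 1980.
\bibitem{sav} W.~Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. Syst. Sci.} 4(2), 1970.
\end{thebibliography}

\end{document}
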